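\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[round]{natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\RU}{\mathrm{RU}}
\newcommand{\SSc}{\mathrm{SS}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\WU}{\mathrm{WU}}
\newcommand{\fac}{\operatorname{fac}}
\newcommand{\coef}{\operatorname{coef}}
\newcommand{\typ}{\operatorname{typ}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{\textbf{How Complex Is Collective Rationalizability?}\\
\textbf{Extreme Points and Facets of Random Choice with Heterogeneity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

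\begin{document}
\maketitle

\begin{abstract}
Binary choice shares are collectively rationalizable if they average the choices of individuals who each follow a given random choice model. For Simple Scalability, Moderate Utility and Weak Utility, \citet{si} describes the rationalizable shares by a redundant list of candidate extreme points, and leaves their facets open. This paper identifies the extreme points of all three polytopes exactly, for any number of options. It also determines the asymptotic size of their minimal inequality descriptions. With $m$ pairs of options, the number of facets is $m^{(3/4+o(1))m}$ under Simple Scalability and Weak Utility, and $m^{(1+o(1))m}$ under Moderate Utility. In each model the largest facet coefficient is $m^{(1/2+o(1))m}$, and some data require $(1-o(1))m$ types of individuals. The exponents $3/4$ and $1/2$ also hold for the random utility model, that is, for the linear ordering polytope.
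\end{abstract}

\section{Introduction}
Choice data are usually pooled across people. A model of individual choice then restricts the data only through its convex hull. This hull has two minimal descriptions. Its extreme points are the individual behaviors that no heterogeneous population can imitate, and its facets are the non-redundant testable implications of the model.

\citet[Theorem 1]{si} characterizes the hull for Simple Scalability (SS), Moderate Utility (MU) and Weak Utility (WU). It is generated by the individual rules with probabilities in $\{0,\frac12,1\}$, and it is the projection of a linear system with auxiliary variables. Neither description is minimal. The generators are only candidates for extreme points. The facets are found for very few options, and the general case is left open.

This paper sharpens both halves of that theorem. Theorem \ref{thm:vertices} says which candidates are extreme. Under SS they are the semiorders with no two-dimensional component. Under MU they are the partial orders that pass a connectivity test. Under WU they are the acyclic relations that contain a path through all options.

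Theorem \ref{thm:facets} gives upper and lower bounds, with matching exponents, on the number of facets and on the size of their coefficients. The number of facets is not monotone in the generality of the model. Collective MU lies between the other two models but has far more facets than either, and its exponent is the largest possible for a polytope with vertices in $\{0,\frac12,1\}^m$. The theorem also shows that the Carath\'eodory bound on the number of types, used by \citet{si}, is asymptotically tight. This is so even though a single type already ranges over a full-dimensional set.

\paragraph{Related Literature.}
For random utility (RU) on binary menus, many families of facets are known \citep{gjr,dfj}. I know of no earlier determination of the growth rate of their total number or of their coefficients. \citet{ds} and \citet{csz} avoid listing facets by using network flows with auxiliary variables. \citet{maks} shows that the Boolean quadratic polytope on $n/2$ bits is a face of the linear ordering polytope on $n$ options. Lemma \ref{lem:bits} is in the same spirit, but spends asymptotically one option per bit, as sharp exponents require.

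\citet{bh} and \citet{bor} study the half-integral vertices of the polytope defined by the triangle inequalities and relate them to comparability graphs. The proof of Theorem \ref{thm:vertices}(ii) shows that these are exactly the extreme points of Collective MU, so the criterion in that part is close to their work. Parts (i) and (ii) use the theory of transitive orientation of \citet{gallai}.

Among all $0/1$-polytopes of dimension $m$, \citet{cf} construct examples with $m^{(1-o(1))m}$ facets, and \citet{av} give examples with coefficients $m^{(1/2-o(1))m}$. \citet{cf} lift the staircase triangulation of a cube and store the heights in extra binary coordinates. My lower bounds on the number of facets use that idea too. The difficulty here is that the polytopes are prescribed. The upper bounds use a volume argument of B\'ar\'any \citep[see][]{ziegler}. I also use the induced matchings of \citet{ams}, the routing network of \citet{benes}, and line-sum codes in the affine plane, which are standard in coding theory.

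Section \ref{sec:vertices} presents the models and their extreme points. Section \ref{sec:facets} treats the facets, and Section \ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{Random Choice and Collective Rationalizability}\label{sec:vertices}
\subsection{Three Models and Three Classes of Relations}
Let $Z$ be a set of $n$ options and let $m=\binom n2$. A choice rule gives the probability $\rho(u,v)=1-\rho(v,u)$ of choosing $u$ over $v$. I work with the \emph{margins} $x(u,v)=2\rho(u,v)-1=-x(v,u)$, viewed as a point of $C=[-1,1]^m$. As in \citet{si}, each model is identified with the closed set given by its stochastic transitivity condition.

\begin{definition}[\textbf{Individual and Collective Rationalizability}]\label{def:models}
A vector $x\in C$ is an individual WU rule if there is a linear order $\Lambda$ with $x(u,v)\ge0$ whenever $u\Lambda v$. It is an individual MU rule if, in addition,
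\[
x(u,z)\ge\min\{x(u,v),x(v,z)\}\quad\text{whenever }u\Lambda v\Lambda z,
\]
and an individual SS rule if this holds with $\max$ in place of $\min$. The convex hulls of these three sets are $Q^\WU$, $Q^\MU$ and $Q^\SSc$.
\end{definition}

For an asymmetric relation $P$, let $x^P(u,v)$ equal $1$ if $uPv$, $-1$ if $vPu$, and $0$ otherwise. In the last case $u$ and $v$ are \emph{incomparable}. The polytope $Q^\RU$ is the convex hull of the $x^\Lambda$ over linear orders $\Lambda$.

A \emph{semiorder} is a strict partial order with no induced $\mathbf{2+2}$ (two mutually incomparable two-element chains) and no induced $\mathbf{3+1}$ (a three-element chain and an option incomparable to all of it). Equivalently \citep{roberts}, $P$ is contained in a linear order $\Lambda$ such that
\begin{equation}\label{eq:compatible}
u\Lambda v\Lambda z\ \text{ and }\ (uPv\text{ or }vPz)\quad\Longrightarrow\quad uPz.
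\end{equation}
The following lemma restates the vertex representation of \citet{si} in this language.

\begin{lemma}[\textbf{Generators}]\label{lem:gen}
The polytopes $Q^\SSc$, $Q^\MU$ and $Q^\WU$ are the convex hulls of the vectors $x^P$ over semiorders, partial orders and acyclic relations, respectively. Moreover, $Q^\WU=\frac12(Q^\RU+C)$.
\end{lemma}

I call these vectors the \emph{generators} of each polytope.

\subsection{Characterization of the Extreme Points}
The \emph{dimension} of a partial order is the least number of linear orders whose intersection it is. Its \emph{components} are its restrictions to the connected components of its incomparability graph.

\begin{definition}[\textbf{Rigidity}]
Let $P$ be a partial order. Whenever $v,v'$ are comparable and both are incomparable to $u$, link $(u,v)$ with $(u,v')$ and link $(v,u)$ with $(v',u)$. The connected classes of ordered incomparable pairs are the \emph{implication classes}. The order $P$ is \emph{rigid} if every ordered incomparable pair lies in the same class as its reverse.
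\end{definition}

\begin{theorem}[\textbf{Extreme Points of Collective Rationalizability}]\label{thm:vertices}
For every $n\ge2$, the extreme points are exactly the following vectors $x^P$.
\begin{enumerate}[(i).]
\item For $Q^\SSc$: $P$ is a semiorder with no component of dimension two.
\item For $Q^\MU$: $P$ is a rigid partial order.
\item For $Q^\WU$: $P$ is acyclic and contains a directed path through all options. There are $n!\,2^{m-n+1}$ such relations.
\end{enumerate}
\end{theorem}

A choice rule is thus collectively rationalizable if and only if it is a mixture of the listed rules, and none of them can be dropped. The list in (i) can be made more concrete. \citet{rab} shows that a semiorder has dimension at most three, with equality exactly when it contains one of three particular seven-element semiorders. So (i) requires each component to be a single option or to contain one of these three.

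\subsubsection{Example: Three, Six and Seven Options}
With three options there are $19$, $19$ and $25$ generators under SS, MU and WU. Of these, $6$, $6$ and $12$ are extreme.

With six options, let $a_iPb_j$ for all distinct $i,j\in\{1,2,3\}$. The links
\[
(a_1,b_1),\ (a_1,a_2),\ (b_2,a_2),\ (b_2,b_3),\ (a_3,b_3),\ (a_3,a_1),\ (b_1,a_1)
\]
and symmetry show that $P$ is rigid. It is not a semiorder, so $Q^\MU\ne Q^\SSc$. By (i) and Rabinovitch's theorem, $Q^\SSc$ first has an extreme point other than a linear order at $n=7$. This explains the two separations in \citet[Lemma 2]{si}.

\section{Facets of Collective Rationalizability}\label{sec:facets}
\subsection{The Size of a Minimal Characterization}
All four polytopes are full-dimensional, so each facet has a unique outer normal with coprime integer entries. Let $\fac(Q)$ be the number of facets, and let $\coef(Q)$ be the largest absolute value of an entry of these normals. For a collective model, let $\typ(Q)$ be the least number of individual rules that suffices to represent every point of $Q$ as a weighted average.

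\begin{theorem}[\textbf{Facets, Coefficients and Types}]\label{thm:facets}
As $n\to\infty$:
\begin{enumerate}[(i).]
\item $\fac(Q)=m^{(3/4+o(1))m}$ for $Q\in\{Q^\RU,Q^\SSc,Q^\WU\}$, while $\fac(Q^\MU)=m^{(1+o(1))m}$.
\item $\coef(Q)=m^{(1/2+o(1))m}$ for all four polytopes.
\item $\typ(Q)=(1+o(1))m$ for the three collective models.
\end{enumerate}
\end{theorem}

The exponents in (i) differ because of volume. There are few semiorders, so their convex hull is small and has room for fewer facets. The bound for $Q^\WU$ is inherited from $Q^\RU$ through Lemma \ref{lem:gen}. Partial orders are numerous enough to escape this restriction.

\subsection{Constructing Facets}
The lower bounds must use almost all $m$ coordinates. I therefore divide almost all options into $N$ blocks of size $k$ and keep the rest for bookkeeping. Put
\[
L=\lceil\log_2n\rceil,\qquad D=\lceil\sqrt L\rceil,\qquad N=2^D.
\]
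Let $p$ be a prime in $[L^2,2L^2]$, let $q$ be the largest prime with $Nq^2\le(1-1/L)n$, and put $k=q^2$. By the prime number theorem, $Nk=(1-o(1))n$. Also $N=n^{o(1)}$, and $N$ grows faster than every power of $L$. Hence for large $n$ there is room for $kL^{O(1)}$ options outside the blocks.

\textbf{\textit{Step 1: Reduce to a cone of slack functions.}} A matching is \emph{induced} in a graph if no other edge of the graph joins two of its endpoints. The next lemma is a simple case of the construction of \citet{ams}, with a coloring added.

\begin{lemma}[\textbf{Induced Matchings}]\label{lem:match}
There is a family $\U$ of edge-disjoint matchings on $N$ vertices, each with $p^2$ edges and induced in their union, that covers $(1-o(1))\binom N2$ pairs. The vertices can be colored with $p^4L$ colors so that the endpoints of each matching have distinct colors.
\end{lemma}

I use two \emph{layouts}. Each consists of \emph{units}, and each unit has its own set of \emph{cells}.
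\begin{itemize}
\item In the \emph{matching layout}, the units are the members of $\U$. A unit has cells $\F_p^2\times\F_q^2\times\F_q^2$. A set of cells is \emph{admissible} if it has the form $S=\bigcup_{\beta\in\F_p^2}\{\beta\}\times a_\beta\times b_\beta$. It is encoded by the indicator vectors of the sets $a_\beta$ and $b_\beta$.
\item In the \emph{full layout}, the units are the pairs $I<J$ in $\{1,\dots,N\}$. A unit has the $k^2-k$ cells $(i,j)$ with $i\ne j$ in $\{1,\dots,k\}$. Every set of cells is admissible and is encoded by its indicator vector.
\end{itemize}
In both layouts the total number of cells is $(1-o(1))m$.

\begin{definition}[\textbf{Probes and Slack Functions}]
A \emph{probe} is a triple $(U,S,y)$ consisting of a unit, an admissible set of its cells, and a vector $y\in\{0,1\}^R$, where $R\le N^2$ is common to all probes. A \emph{slack function} on a family $\T$ of probes is a function of the form
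\[
\sigma(U,S,y)=\gamma\cdot y-w_U(S),
\]
where $\gamma\in\R^R$, each $w_U$ assigns real weights to the cells of $U$, and $w_U(S)$ is the total weight of $S$. The family is \emph{short} if it is the set of probes encoded by the accepted inputs of a Boolean circuit, which may read extra witness bits, of size $kL^{O(1)}$ in the matching layout or $k^2L^{O(1)}$ in the full layout.
\end{definition}

\begin{proposition}[\textbf{Transfer}]\label{prop:transfer}
Let $\T$ be short and let $n$ be large. Let $Q\in\{Q^\RU,Q^\SSc\}$ in the matching layout, and let $Q=Q^\MU$ in the full layout. Then $Q$ has a face whose generators are each labeled either ``idle'' or by a probe of $\T$, with every label occurring, and with the following property. A function on these generators that vanishes on the idle ones is affine if and only if its value on the others is a slack function of the label.
\end{proposition}

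\textbf{\textit{Step 2: Design the probes.}} By Proposition \ref{prop:transfer}, each extreme ray of the cone of nonnegative slack functions yields a facet. In the full layout, a triangulated cube supplies a factor of about $k^2$ per cell. In the matching layout, a triangulated cube in each row would supply only about $k$ per cell. To do better, I impose a small number of linear equations on the weights. These allow an admissible set to act on a row like an integer vector with entries up to nearly $\sqrt k$. Triangulating this larger box gives about $k^{3/2}$ per cell, which matches the volume bound. Similar equations force each weight to be nearly $k$ times the previous one, and this gives the large coefficients.

\section{Conclusion}\label{sec:conclusion}
The vertex representation of collective rationalizability has an explicit minimal form in all three models. The minimal inequality representation has $\exp(\Theta(n^2\log n))$ members, and Theorem \ref{thm:facets} identifies the constant in the exponent. For many options, a test should therefore work from generators or auxiliary variables.

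\textbf{What remains open.} Theorem \ref{thm:facets} measures the complete list of facets but does not write it down. It is also asymptotic, and says nothing about the size of the list at a given small $n$.

\appendix
\section{Appendix}
To \emph{tighten} an affine inequality that holds on all remaining generators is to keep only the generators that satisfy it with equality. Repeated tightening leaves the generators of a face. Each of $Q^\RU,Q^\SSc,Q^\MU$ on fewer options is a face of the same polytope on $n$ options: put the extra options on top in a fixed order. So a construction may use fewer than $n$ options.

\subsection{Proof of Lemma \ref{lem:gen}}
For an individual rule $x$ and $\tau\in[0,1)$, let $P_\tau=\{(u,v):x(u,v)>\tau\}$. Then
\begin{equation}\label{eq:levels}
x=\int_0^1x^{P_\tau}\,d\tau,
\end{equation}
which is a finite mixture of nested relations, each with positive weight. Each $P_\tau$ is contained in $\Lambda$. It is transitive under MU and satisfies \eqref{eq:compatible} under SS.

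Conversely, if $P$ is acyclic or is a partial order, then $x^P$ satisfies the WU or MU condition for any linear order containing $P$. If $P$ is a semiorder, use the order in \eqref{eq:compatible}. Finally, the WU rules with a given $\Lambda$ form the set $\frac12(x^\Lambda+C)$. \qed

\subsection{Proof of Theorem \ref{thm:vertices}}
If $x^P$ is a mixture of generators $x^{P'}$ with positive weights, then every $P'$ contains $P$.

\textbf{Part (iii).} Let $\Lambda$ be a linear order containing $P$. If $P$ has no path through all options, some two consecutive options of $\Lambda$ are incomparable. Adding either orientation of this pair keeps $P$ acyclic, and $x^P$ is the average of the two results.

If $P$ has such a path, every acyclic $P'\supseteq P$ lies in $\Lambda$. Then $x^{P'}(u,v)\ge x^P(u,v)$ whenever $u\Lambda v$, so only $P'=P$ can occur in a mixture. For the count, choose $\Lambda$ and any subset of its $m-n+1$ non-consecutive pairs.

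\textbf{Part (ii).} A relation $P$ is a partial order if and only if $x^P$ satisfies all triangle inequalities
\begin{equation}\label{eq:triangle}
|x(u,v)+x(v,v')+x(v',u)|\le1.
\end{equation}
Suppose $x^P\pm\eta\in Q^\MU$. Then $\eta$ vanishes on comparable pairs. For linked pairs $(u,v)$ and $(u,v')$, inequality \eqref{eq:triangle} is tight at $x^P$, so $\eta(u,v)=\eta(u,v')$. Thus $\eta$ is constant on implication classes. If $P$ is rigid, skew-symmetry gives $\eta=0$, so $x^P$ is extreme.

If $P$ is not rigid, some implication class $A$ differs from its reverse, and so is disjoint from it. An implication class disjoint from its reverse is transitive \citep[Theorem 5.4]{gol}. I claim that $x^P\pm x^A$ satisfy \eqref{eq:triangle}. In a triple with zero or two incomparable pairs, the cyclic sum of $x^A$ is zero, because $x^A$ is constant on classes. In a triple with one or three incomparable pairs, the cyclic sum of $x^P$ is zero. Since $P$ and $A$ are both partial orders, the claim follows. So $x^P\pm x^A$ are two distinct generators, and $x^P$ is not extreme.

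\textbf{Part (i).} The components of a partial order lie entirely above or below one another. Suppose a component has dimension two, and replace it by either of two linear orders whose intersection it is. This creates no $\mathbf{2+2}$ or $\mathbf{3+1}$, since both have connected incomparability graphs. The two resulting semiorders are distinct and average to $x^P$.

Now suppose no component has dimension two, and fix a component with at least two options. ``Adjacent'' refers to its incomparability graph. Call options \emph{twins} if they have the same closed neighborhood. Twins are incomparable and have the same relations to all other options.

Let $T$ contain one option from each twin class. Then $T$ is connected and has no twins. It has dimension at least three. Otherwise, listing each twin class in opposite ways in two linear orders would show that the component has dimension two. Order $T$ as in \eqref{eq:compatible}.

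\emph{No option $z$ is adjacent to all others in $T$.} Suppose one is. By \eqref{eq:compatible}, the options up to and including $z$ form an antichain $T_1$, and the later ones form an antichain $T_2$. Each $u\in T_1$ is above a final segment of $T_2$, and this segment shrinks as $u$ moves later. So $T_1$ and $T_2$ can be interleaved, each in its given order, with $u\in T_1$ before $v\in T_2$ exactly when $uPv$. A second linear order lists $T_1$ backwards and then $T_2$ backwards. The two orders intersect in $P|_T$, a contradiction.

\emph{The graph on $T$ has no nontrivial module.} A nontrivial module is a set $M$ with $2\le|M|<|T|$ such that each outside option is adjacent to all or none of $M$. As there are no twins, such an $M$ contains comparable options $u,v$. By \eqref{eq:compatible}, each outside neighbor of $M$ lies between $u$ and $v$, and any two such neighbors are adjacent. If such a neighbor $z$ were adjacent to an outside non-neighbor $z'$ of $M$, then $\{u,v,z',z\}$ would be a $\mathbf{3+1}$. By connectivity, every outside option is therefore a neighbor of $M$. It is then adjacent to all other options, which was just excluded.

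\citet{gallai} shows that in a graph with no nontrivial module, a single implication class $A$ and its reverse contain all ordered edges. If the two were disjoint, the proof of (ii) would show that $x^{P|_T}\pm x^A$ are linear orders, with intersection $P|_T$. Hence $P|_T$ is rigid.

Let $P'$ be a semiorder occurring in a mixture that equals $x^P$. By (ii), $P'|_T=P|_T$ for every choice of $T$. So $P'$ can differ from $P$ only by making two twins $u,v$ comparable. Suppose it does. Choose a neighbor $z$ of $u$ in another twin class, and an option $z'$ in the closed neighborhood of exactly one of $u,z$. Then $z'$ lies in a third class. In $P'$, the set $\{u,v,z,z'\}$ is a $\mathbf{3+1}$ if $z'$ is adjacent to $z$, and a $\mathbf{2+2}$ if $z'$ is adjacent to $u$. Both are impossible, so $P'=P$. \qed

\subsection{Proof of Lemma \ref{lem:match}}
Join $I,J\in\{0,1\}^D$ if their Hamming distance $d(I,J)$ is within $D^{2/3}$ of $D/2$. By Chebyshev's inequality, a fraction $1-o(1)$ of the pairs are joined. Group the edges by the sum $I+J\in\{0,1,2\}^D$.

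An edge in a given group is determined by either endpoint. Two edges $IJ$ and $I'J'$ in one group satisfy $d(I,I')+d(I,J')=d(I,J)$. So if $I$ is joined to $I'$, then $d(I,J')\le2D^{2/3}$. Each edge is therefore joined to at most $2^{o(D)}$ other edges of its group. Greedy coloring splits the graph into $3^D2^{o(D)}$ induced matchings.

Cut these into matchings of exactly $p^2$ edges. This discards at most $p^23^D2^{o(D)}=o(N^2)$ edges. Color the vertices independently and uniformly with $p^4L$ colors. A given matching repeats a color with probability at most $2/L$. Fix a coloring in which at most this fraction of the matchings do so, and discard them. \qed

\subsection{Proof of Proposition \ref{prop:transfer} for Random Utility and Simple Scalability}
In this subsection and the next, $\succ$ denotes the partial order of a generator.

\begin{lemma}[\textbf{Bits and Their Products}]\label{lem:bits}
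Let a set $Y$ of options be divided into $G\ge3$ ordered blocks. On $|Y|+2G+1$ options, each of $Q^\RU$ and $Q^\SSc$ has a face with affine functions $\xi_u$, $u\in Y$, taking values in $\{0,1\}$ on its generators, such that
\[
x(u,v)=1-2(1-\xi_u)\xi_v\quad\text{whenever $u$ is in an earlier block than $v$.}
\]
All coordinates involving the extra options are affine in $\xi$. Every $\xi\in\{0,1\}^Y$ occurs, together with any linear arrangement of the options that share a block and a bit value.
\end{lemma}

\begin{proof}
Require $d_0\succ d_1\succ\dots\succ d_{2G}$ for the extra options. For $u$ in block $j$, require $d_{j-1}\succ u\succ d_{G+j}$. By transitivity, $x(u,d_i)$ is nondecreasing in $i$. Tighten $x(u,d_j)\le x(u,d_{G+j-1})$. The common value is not zero, since that would create a $\mathbf{3+1}$. Write it as $2\xi_u-1$.

Then $u$ lies between $d_{j-1}$ and $d_j$ if $\xi_u=1$, and between $d_{G+j-1}$ and $d_{G+j}$ if $\xi_u=0$. Every linear order with this property lies on the face. All the claims follow.
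\end{proof}

A quadratic polynomial in the bits is thus affine on this face, provided it multiplies no two distinct bits of one block. If it is nonnegative, it can be tightened. In particular, for $0/1$ quantities, the nonnegative polynomials
\[
(\xi+\xi'-1)^2\qquad\text{and}\qquad 3\xi+\xi'\xi''-2\xi\xi'-2\xi\xi''
\]
vanish exactly when $\xi=1-\xi'$ and when $\xi=\xi'\xi''$, respectively.

\textbf{The face.} Take $N$ main blocks, with bits $\xi_{I,i}$ for $i\in\F_q^2$. Every other bit below forms a block by itself. Write a matching $U$ as $\{(I_\beta,J_\beta):\beta\in\F_p^2\}$, and let $\chi$ be the coloring from Lemma \ref{lem:match}.

Take a circuit that reads $U$, $(a_\beta)$, $(b_\beta)$, $y$, a witness and a mode bit. In \emph{probe mode} it checks that the input encodes a probe of $\T$. In \emph{idle mode} it checks that $y=0$, $S=\varnothing$, $\sum_\beta|a_\beta|\le1$ and $\sum_\beta|b_\beta|\le1$. The circuit also computes:
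\begin{itemize}
\item bits $\mathrm{row}_I$ and $\mathrm{col}_I$, indicating that $I$ is some $I_\beta$ or some $J_\beta$;
\item for each color $c$, a vector $X_c\in\{0,1\}^k$. It is the indicator of $a_\beta$ if $c=\chi(I_\beta)$, the indicator of $b_\beta$ if $c=\chi(J_\beta)$, and zero otherwise.
\end{itemize}
Give each wire a bit, and require all gates to be correct and the circuit to accept. Call the resulting assignment of wires the \emph{state}.

Add four \emph{flags} $f,g,h,h'$, with sum $\Sigma$. Tighten $(f+g)(h+h')\ge0$ and $(\Sigma-1)(\Sigma-2)\ge0$. The set of flags equal to one is then one of
\[
\{f\},\quad\{g\},\quad\{f,g\},\quad\{h\},\quad\{h'\},\quad\{h,h'\}.
\]
Finally add bits $f_I,g_I,\hat y$, and impose
\[
f_I=f\,\mathrm{row}_I,\qquad g_I=g\,\mathrm{col}_I,\qquad \hat y=hy,\qquad \xi_{I,i}=(f_I+g_I)X_{\chi(I),i}.
\]
This uses $Nk+kL^{O(1)}\le n$ options. Every state occurs with each of the six flag sets. Label a generator by its probe if it is in probe mode with flag set $\{f,g\}$. Label all others idle.

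\textbf{Slack functions are affine.} Given $(\gamma,w)$, consider
\[
(\Sigma-1)\,\gamma\cdot y-h'\,\gamma\cdot\hat y-\sum_U\sum_{\beta,i,j}w_U(\beta,i,j)\,\xi_{I_\beta,i}\,\xi_{J_\beta,j},
\]
where $I_\beta,J_\beta$ depend on $U$. The matchings are induced and edge-disjoint. So the last sum equals $fg\,w_U(S)$, where $U$ and $S$ are those of the state. The whole expression equals $fg\,(\gamma\cdot y-w_U(S))$, as required.

\textbf{There are no other affine functions.} Let $\psi$ be affine and zero on the idle generators. With flag set $\{h\}$ all main bits are zero. Any two options of one main block can then be made consecutive and swapped. Hence $\psi$ does not involve coordinates within a block, and it is a multilinear polynomial of degree at most two in the bits. Let $B$ be the symmetric bilinear form given by its coefficients of degree two.

For a fixed state, the vector of bits is $\zeta_0+f\zeta_f+g\zeta_g+h\zeta_h+h'\zeta_{h'}$, where the five vectors have disjoint supports. Since $\psi$ vanishes when a single flag is on, its values at $\{f,g\}$ and $\{h,h'\}$ are
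\[
B(\zeta_f,\zeta_g)-\psi(\zeta_0)\qquad\text{and}\qquad B(\zeta_h,\zeta_{h'})-\psi(\zeta_0).
\]
The second value is zero, so the first equals $B(\zeta_f,\zeta_g)-B(\zeta_h,\zeta_{h'})$.

Put $a=\bigcup_\beta\{I_\beta\}\times a_\beta$ and $b=\bigcup_\beta\{J_\beta\}\times b_\beta$. The vectors $\zeta_f$ and $\zeta_g$ are the indicators of $a$ and $b$, plus parts that depend only on $U$. The vector $\zeta_h$ is affine in $y$, and $\zeta_{h'}$ is constant. So the value at $\{f,g\}$ has the form
\[
\gamma\cdot y+\alpha_U+\sum_{u\in a}\alpha_{U,u}+\sum_{v\in b}\alpha_{U,v}+\sum_{u\in a,\,v\in b}B(u,v).
\]
It vanishes in idle mode. Taking $a=b=\varnothing$ gives $\alpha_U=0$. Taking a single option gives $\alpha_{U,u}=\alpha_{U,v}=0$. Taking $u$ in block $I_\beta$ and $v$ in block $J_{\beta'}$ with $\beta\ne\beta'$ gives $B(u,v)=0$. What remains is a slack function. \qed

\subsection{Proof of Proposition \ref{prop:transfer} for Moderate Utility}\label{app:mu}
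Let a set $Y$ of options be divided into $G\ge3$ ordered layers. A partial order is \emph{layered} if $u\succ v$ only when $u$ is in an earlier layer than $v$.

\begin{lemma}[\textbf{Layers}]\label{lem:layers}
The convex hull of the layered orders on $Y$ is a face of $Q^\MU$ on $|Y|+O(G\log|Y|)$ options, with all coordinates involving the extra options constant.
\end{lemma}

\begin{proof}
Number each layer in binary. For each $j$, consider the union of the first $j$ layers. Consider also the union of the first $j-1$ layers with those options of layer $j$ that have a given value of a given digit. This gives $O(G\log|Y|)$ sets $W$. An order is layered exactly when no $W$ admits $v\succ u$ with $v\notin W$ and $u\in W$.

For each $W$, add two options $s_W,t_W$. Require $s_W\succ v$ for $v\notin W$, $u\succ t_W$ for $u\in W$, and $s_W\succ t_{W'}$ for $W\ne W'$. If $t_W\succ s_W$, then $s_{W'}\succ t_{W'}$ for all $W'\ne W$. Hence $x(s_W,t_W)+x(s_{W'},t_{W'})\ge0$. Tighten these inequalities. As there are at least three sets, each $s_W$ is now incomparable to $t_W$.

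This rules out $v\succ u$, $s_W\succ u$ and $v\succ t_W$ for $u\in W$ and $v\notin W$. It also rules out relations among the $s_W$ and among the $t_W$. Tighten $x(u,s_W)\ge0$ and $x(t_W,v)\ge0$ for such $u,v$. All extra coordinates are now constant. Conversely, any layered order together with the required relations is transitive.
\end{proof}

On this face each indicator $[u\succ v]$ is affine, and can be fixed to $0$ or $1$ by tightening. I use $N+5$ layers: a top layer, three middle layers, the $N$ main blocks, and a bottom layer. Let $\kappa=kL^{O(1)}$ be a sufficiently large power of two.

\textbf{Sheets and pieces.} A \emph{sheet} $O$ has $\kappa$ top options $s_i$ and $\kappa$ bottom options $t_j$. Its \emph{entries} are $O(i,j)=[s_i\succ t_j]$. Every top option is required to be above the bottom options of all other sheets.

A \emph{piece} is a set of middle options, unrelated to other pieces and to the main blocks. Suppose it contains lists $(a_i)$ and $(b_j)$ of length $\kappa$ in successive layers. To \emph{attach} these lists to a sheet $O$ along permutations $\pi,\pi'$ is to require the following within the piece:
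\begin{itemize}
\item $s_{\pi i}$ is above exactly $a_i$ and the options below $a_i$;
\item $t_{\pi'j}$ is below exactly $b_j$ and the options above $b_j$.
\end{itemize}
These conditions fix indicators or tighten inequalities given by transitivity. A piece is attached to each sheet at most once, and is unrelated to the sheets to which it is not attached. Beyond transitivity within each piece, the only resulting constraints are
\begin{equation}\label{eq:attach}
[a_i\succ b_j]\le O(\pi i,\pi'j).
\end{equation}

\textbf{Negation.} Take a piece with three lists $(a_i),(b_j),(e_i)$ in successive layers, with $a_i\succ e_{i'}$ exactly when $i\ne i'$. Transitivity amounts to $[a_i\succ b_j]+[b_j\succ e_i]\le1$. Tighten this. Attach $(a,b)$ to a sheet $O^+$ and $(b,e)$ to a sheet $O^-$ along the identity, and tighten \eqref{eq:attach}. Then $O^+$ is arbitrary and $O^-(j,i)=1-O^+(i,j)$.

\textbf{Routing.} Attach a piece consisting of two lists to two sheets $O,O'$. For each $(i,j)$, either fix $[a_i\succ b_j]=0$, or tighten \eqref{eq:attach} for $O$, or tighten it for both sheets. This imposes, respectively, nothing, or $O(i,j)\le O'(\pi i,\pi'j)$, or equality.

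Every permutation of $\{0,1\}^d$ is a product of at most $2d-1$ involutions, each of which flips one fixed coordinate on some points and fixes the other points \citep{benes}. Index the entries of a sheet by $\{0,1\}^{2\log_2\kappa}$. Flipping a coordinate permutes the rows or the columns. So two pieces copy a sheet to a new sheet along such an involution, one handling the moved entries and one the fixed entries. Thus $O(\log\kappa)$ new sheets and pieces copy a sheet along any permutation of its entries.

With one more piece, we can impose $O(c)\le O'(\theta c)$, or equality, along any partial injection $\theta$ between the entries of any two sheets. The two sheets may coincide. All new indicators are constants or copies of entries of $O$.

\textbf{Circuits.} Consider a circuit of AND gates, with negations allowed on their inputs and with fan-out at most two. Any circuit can be put in this form at constant-factor cost. Give each input one entry of $O^+$. Give each gate four entries, one for each joint value of its two inputs. Fix the unused entries to zero.

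Require each of a gate's four entries to be at most each of its two defining literals, which are available on $O^+$ and $O^-$. Each entry occurs in boundedly many of these inequalities, so they split into $O(1)$ partial injections. The four entries now sum to at most one. Tighten this. They then indicate the joint value of the two inputs, and one of them is the output of the gate.

Apply this to a circuit that reads $(U,S,y)$, a witness and a mode bit, and require it to accept. In probe mode it checks that $(U,S,y)\in\T$. In idle mode it checks that $S=\varnothing$ and $y=0$. Add a free input $f$, used only to compute the products
\begin{equation}\label{eq:products}
f\,[(i,j)\in S],\qquad f\,[U=(I,J)],\qquad fy.
\end{equation}
Copy the first family to the entries $O^1(i,j)$ of a new sheet, for $i\ne j$ in $\{1,\dots,k\}$. Copy the second to the entries $O^2(I,J)$ of another, for $I<J\le N$. Fix all other entries of these two sheets to $1$.

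\textbf{The main options.} Write $s^1,t^1$ and $s^2,t^2$ for the options of $O^1$ and $O^2$. Require
\[
s^1_i\succ(I,i)\succ t^1_i,\qquad s^2_I\succ(I,i)\succ t^2_I,\qquad [(I,i)\succ(J,i)]=0.
\]
For $I<J$ and $i\ne j$, put $X_{IJij}=[(I,i)\succ(J,j)]$. By transitivity this is at most $O^1(i,j)$ and at most $O^2(I,J)$. At most one $O^2(I,J)$ with $I<J\le N$ is nonzero, so $\sum_{I<J}X_{IJij}\le O^1(i,j)$. Tightening gives
\[
X_{IJij}=f\,[U=(I,J)]\,[(i,j)\in S].
\]
For $I<J$ and $i\neq j$, also tighten these consequences of transitivity:
\begin{align*}
[s^1_i\succ(J,j)]&\ge\sum_{I'<J}X_{I'Jij},& [(I,i)\succ t^1_j]&\ge\sum_{J'>I}X_{IJ'ij},\\
[s^2_I\succ(J,j)]&\le O^2(I,J),& [(I,i)\succ t^2_J]&\le O^2(I,J).
\end{align*}
Fix all remaining indicators involving main options to zero.

Every accepted input, with either value of $f$, gives a transitive relation. Only chains whose middle element is a main option remain to be checked. A main option outside the blocks of $U$, or any main option if $f=0$, has just its four required relations, and the diagonal entries of $O^1,O^2$ equal $1$. Now let $f=1$ and $U=(I,J)$. The only options above $(I,i)$ are $s^1_i$ and $s^2_I$. The options below it are $t^1_i,t^2_I,t^2_J$, together with $(J,j)$ and $t^1_j$ for $(i,j)\in S$. All of these are below both $s^1_i$ and $s^2_I$. Block $J$ is symmetric.

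Including the options of Lemma \ref{lem:layers}, the construction uses $Nk+O(\kappa\log\kappa+NL)\le n$ options. Label a generator by its probe if it is in probe mode with $f=1$, and label it idle otherwise.

Each coordinate is an affine function of the wires that do not depend on $f$, of $f$, of the products \eqref{eq:products}, and of the $X_{IJij}$. So an affine function that vanishes whenever $f=0$ has the form $f\,(\alpha_U+\gamma\cdot y-w_U(S))$. Vanishing in idle mode forces $\alpha_U=0$. Conversely, $f\,(\gamma\cdot y-w_U(S))$ is linear in $fy$ and the $X_{IJij}$. \qed

\subsection{Proof of Theorem \ref{thm:facets}}
\subsubsection{Upper Bounds}
Let $H\subseteq[-1,1]^d$ be a polytope with integer vertices and with the origin in its interior. The cone from the origin over each facet contains an integer simplex, of volume at least $1/d!$. Hence $\fac(H)\le d!\vol(H)$. In particular, $\fac(Q^\MU)\le2^mm!$.

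Suppose $H$ has at most $n^{2n}$ vertices, and let $g$ be a standard Gaussian vector. The vertices have norm at most $\sqrt d$, so $\mathbb E\max_{x\in H}g\cdot x\le\sqrt{4dn\ln n}$. Urysohn's inequality states that
\[
\bigl(\vol(H)/\vol(B_d)\bigr)^{1/d}\le\mathbb E\max_{x\in H}g\cdot x\,\big/\,\mathbb E\|g\|,
\]
where $B_d$ is the Euclidean unit ball. We have $\vol(B_d)^{1/d}=O(d^{-1/2})$ and $\mathbb E\|g\|=\Theta(\sqrt d)$. So for $d\le m$,
\begin{equation}\label{eq:volume}
\fac(H)\le\Gamma^d,\qquad\text{where }\Gamma=\Theta(\sqrt{mn\ln n})=m^{3/4+o(1)}.
\end{equation}
By \eqref{eq:compatible}, a semiorder is determined by $\Lambda$ and the number of options below each option. There are thus at most $n^{2n}$ semiorders. So \eqref{eq:volume} applies to $Q^\SSc$, to $Q^\RU$, and to the projection $\Pi_EQ^\RU$ on any set $E$ of coordinates.

Consider a normal $w$ with support $E$, and let $F$ be the face of $Q^\RU$ that it exposes. By Lemma \ref{lem:gen}, the face of $Q^\WU$ exposed by $w$ has dimension $m-|E|+\dim\Pi_EF$. This has two consequences. First, every facet normal of $Q^\RU$ is a facet normal of $Q^\WU$, so the lower bounds in (i) and (ii) pass from $Q^\RU$ to $Q^\WU$. Second, a facet normal of $Q^\WU$ with support $E$ is a facet normal of $\Pi_EQ^\RU$. Therefore
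\begin{equation}\label{eq:support}
Q^\WU\text{ has at most }2^m\Gamma^d\text{ facets whose normals have at most $d$ nonzero entries.}
\end{equation}
Taking $d=m$ completes the upper bounds in (i).

A facet normal is proportional to a vector of minors of $m-1$ differences of generators. Hadamard's inequality gives $\coef(Q)\le(2\sqrt m)^m$. Carath\'eodory's theorem gives $\typ(Q)\le m+1$.

\subsubsection{Three Tools for the Lower Bounds}
\textbf{Extreme slack functions.} Call a nonzero, nonnegative slack function $\sigma$ \emph{extreme} if every slack function that vanishes on its zeros is a multiple of it. For a short family, Proposition \ref{prop:transfer} turns such a $\sigma$ into an affine function that defines a facet of a face $F$ of $Q$. Every facet of $F$ is the intersection of $F$ with a facet of $Q$, whose slack on $F$ is then a positive multiple of this function. At generators, the slacks of an integer facet inequality are integers between $0$ and $2m\coef(Q)$. Hence:
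\begin{enumerate}[(a)]
\item $\fac(Q)$ is at least the number of distinct zero sets of extreme slack functions.
\item If an extreme slack function takes two positive values with ratio $r$, then $\coef(Q)\ge r/(2m)$.
\end{enumerate}

\textbf{Staircases.} For $\lambda\in\{0,\dots,K\}^d$, put
\[
c(\lambda)=\sum_j\lambda_j^2+\sum_{i<j}(\lambda_i-\lambda_j)^2=(d+1)\sum_j\lambda_j^2-\Bigl(\sum_j\lambda_j\Bigr)^2.
\]
A \emph{staircase} $\Delta$ starts at a point of $\{0,\dots,K-1\}^d$ and raises each coordinate by one, in some order. It consists of $d+1$ affinely independent points. There are $K^dd!$ staircases.

On $\Delta$, each form $\theta\in\{\lambda_j,\lambda_i-\lambda_j\}$ takes two consecutive values $\delta_\theta,\delta_\theta+1$. The sum $\sum_\theta(\theta-\delta_\theta)(\theta-\delta_\theta-1)$ is nonnegative at integer points and vanishes exactly on $\Delta$. Its quadratic part is $c$. So there is an affine function $\ell_\Delta$ with $\ell_\Delta\le c$ at integer points, and with equality exactly on $\Delta$. If $K=1$, then $0\in\Delta$ and $\ell_\Delta$ is linear.

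\textbf{Line codes.} For a prime $q$ and $K\le q$, let $\mathcal C(q,K)$ be the space of real functions on $\F_q^2$ that sum to zero along every line of slope $0,\dots,K-1$. It is defined by $Kq$ equations. It therefore has an \emph{information set} of at least $q^2-Kq$ points, on which arbitrary values extend uniquely to a member of the space.

For $s\le K$, let $\st(i,s)$ be the union of the lines through $i$ of slopes $0,\dots,s-1$, with $i$ removed. These lines meet only at $i$, so
\begin{equation}\label{eq:star}
w(\st(i,s))=-s\,w(i)\qquad\text{for }w\in\mathcal C(q,K).
\end{equation}
The arrays whose rows lie in one such space and whose columns lie in another form the tensor product of the two spaces. A product of information sets is an information set for it.

In the matching layout, put $K=\lfloor q/L\rfloor=n^{1/2-o(1)}$. Fix information sets $A$ for $\mathcal C(q,K)$ and $B$ for $\mathcal C(p,L)$. Each contains at least a fraction $1-1/L$ of its plane.

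\subsubsection{The Number of Facets}
Let $y$ have bits $y_s,y'_s,y''_s$ for $0\le s\le4L$, and put $t(y)=\sum_s2^s(y_s+y'_s-y''_s)$. This takes every integer value from $0$ to $n^4$, which covers all values of $c$ below. A linear function of $y$ that vanishes whenever $t(y)=0$ is a multiple of $t$. To see this, evaluate it at the vectors with supports $\{y_s,y''_s\}$, $\{y'_s,y''_s\}$ and $\{y_s,y'_s,y''_{s+1}\}$.

\textbf{Moderate Utility.} In the full layout, take all probes with $t(y)=c(\mathbf 1_S)$. This family is short. Choose a staircase $\Delta_U$ in $\{0,1\}^{k^2-k}$ for each unit. Then $t(y)-\ell_{\Delta_U}(\mathbf 1_S)$ is a nonzero, nonnegative slack function.

It is extreme. The zeros with $S=\varnothing$ force $\gamma\cdot y=\alpha t(y)$ for some $\alpha$, and the staircases then force $w_U=\alpha\ell_{\Delta_U}$. Distinct choices give distinct zero sets. So
\[
\fac(Q^\MU)\ge\bigl((k^2-k)!\bigr)^{\binom N2}=m^{(1-o(1))m}.
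\]

\textbf{Random Utility and Simple Scalability.} Use the matching layout. For $\lambda\in\{0,\dots,K\}^{k-1}$, index the vector $(1,\lambda)$ by $\F_q^2$ and write it in binary as $\sum_s2^s\mathbf 1_{b_s}$. Only digits with $2^s\le K$ occur, so $s<L$. Let $E_s(\beta)$ be the line of slope $s$ through $\beta\in\F_p^2$, with $\beta$ removed. Define
\[
S(\beta,i,\lambda)=\bigcup_{s:\,2^s\le K}E_s(\beta)\times\st(i,2^s)\times b_s.
\]
This set is admissible because the sets $E_s(\beta)$ are disjoint. In each unit, take these probes:
\begin{enumerate}[(1)]
\item $S=\varnothing$ and $t(y)=0$;
\item $y=0$ and $S=\{\beta\}\times E\times\{j\}$, for any $\beta,j$ and any line $E$ of slope less than $K$;
\item $y=0$ and $S=E\times\{i\}\times\{j\}$, for any $i,j$ and any line $E$ of slope less than $L$;
\item $S=S(\beta,i,\lambda)$ and $t(y)=c(\lambda)$, for $\beta\in B$, $i\in A$ and any $\lambda$.
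\end{enumerate}
The family is short. Given the parameters as a witness, each of the $2p^2k$ bits encoding $S$ takes $L^{O(1)}$ gates. Computing $c(\lambda)$ and looking up $A$ and $B$ take $kL^{O(1)}$ gates.

If a slack function vanishes on (2) and (3), then \eqref{eq:star} and the line sums in $\beta$ give
\begin{equation}\label{eq:key}
w_U(S(\beta,i,\lambda))=\sum_s(-1)(-2^s)\sum_{j\in b_s}w_U(\beta,i,j)=(1,\lambda)\cdot w_U(\beta,i,\cdot).
\end{equation}
Moreover, subject to (2) and (3), the rows $w_U(\beta,i,\cdot)$ with $(\beta,i)\in B\times A$ can be chosen freely, and they determine $w_U$.

Choose a staircase $\Delta$ for each $(U,\beta,i)\in\U\times B\times A$. Let the corresponding row be the coefficient vector of $\ell_\Delta$, and let $\gamma\cdot y=t(y)$. The resulting slack function vanishes on (1)--(3) and equals $c(\lambda)-\ell_\Delta(\lambda)\ge0$ on (4).

It is extreme. Probes (1) fix $\gamma$ up to a scalar. Each staircase provides $k$ linearly independent vectors $(1,\lambda)$, so \eqref{eq:key} then determines every free row. Distinct choices again give distinct zero sets. For $Q\in\{Q^\RU,Q^\SSc\}$, it follows that
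\[
\fac(Q)\ge\bigl(K^{k-1}(k-1)!\bigr)^{|\U||B||A|}=(Kk)^{(1-o(1))m}=m^{(3/4-o(1))m}.
\]

\subsubsection{The Size of the Coefficients}
List the units as $U_1,\dots,U_\nu$. Let $y$ have $\nu+1$ bits, with unit vectors $e_1,\dots,e_{\nu+1}$.

\textbf{Random Utility and Simple Scalability.} List the cells $(\beta,i,j)\in\F_p^2\times A\times A$ as $c_1,\dots,c_h$, in lexicographic order with $\beta$ changing fastest. Consecutive cells have different values of $\beta$. Take these probes:
\begin{enumerate}[(1)]
\item in each unit, $y=0$ and $S=\{\beta\}\times E\times\{j\}$ or $S=\{\beta\}\times\{i\}\times E$, for any $\beta,i,j$ and any line $E$ of slope less than $K$;
\item in each unit and for consecutive cells $(\beta,i,j),(\beta',i',j')$, $y=0$ and
\[
S=\bigl(\{\beta\}\times\st(i,K)\times\st(j,K)\bigr)\cup\bigl(\{\beta'\}\times\st(i',1)\times\{j'\}\bigr);
\]
\item $(U_l,\{c_1\},e_l)$ and $(U_l,\{c_h\},e_{l+1})$ for $l=1,\dots,\nu$;
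\item $(U_1,\varnothing,e_1)$ and $(U_1,\varnothing,e_{\nu+1})$.
\end{enumerate}
The family is short, since finding the next cell needs only a table for $A$.

Vanishing on (1) leaves the weights of $c_1,\dots,c_h$ free and determines the others. By \eqref{eq:star}, vanishing on (2) then says $w_U(c_{s+1})=K^2w_U(c_s)$. Vanishing on (3) says $\gamma_l=w_{U_l}(c_1)$ and $\gamma_{l+1}=w_{U_l}(c_h)$. These equations have a one-dimensional solution space.

The solution with $\gamma_1=1$ is therefore an extreme slack function, and its values on (4) are $1$ and $K^{2(h-1)\nu}$. We have $(h-1)\nu=(1-o(1))m$ and $K^2=m^{1/2-o(1)}$. So $\coef(Q)\ge m^{(1/2-o(1))m}$.

\textbf{Moderate Utility.} Let $q'$ be the largest prime with $q'^2\le k^2-k$, and put $K'=\lfloor q'/L\rfloor=m^{1/2-o(1)}$. Identify $q'^2$ cells of each unit with $\F_{q'}^2$, and use no other cells. Let $c_1,\dots,c_h$ be an information set for $\mathcal C(q',K')$.

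Keep probes (3) and (4). In (1), let $S$ be any line of slope less than $K'$. In (2), let $S$ consist of $c_{s+1}$ and of $K'-1$ such lines through $c_s$ that avoid $c_{s+1}$, with $c_s$ removed. This family is short in the full layout. Vanishing on (1) and (2) gives $w_U(c_{s+1})=(K'-1)w_U(c_s)$. The same argument yields the ratio $(K'-1)^{(h-1)\nu}=m^{(1/2-o(1))m}$.

\subsubsection{The Number of Types}
Suppose $F$ is a face of $Q$, and $\Pi$ is a linear map under which the individual rules in $F$ have finitely many images. A mixture that lies in $F$ uses only rules in $F$. If $d=\dim\Pi F$, finitely many convex hulls of $d$ points cannot cover $\Pi F$. Hence $\typ(Q)>d$. It remains to find such a face with $d=(1-o(1))m$ in each model.

\textbf{Simple Scalability.} Take the face of Lemma \ref{lem:bits} with $\lceil\sqrt n\rceil$ blocks of nearly equal size. Let $\Pi$ keep the $(1-o(1))m$ coordinates between different blocks. These coordinates satisfy no affine relation on the face, since each contains its own product $\xi_u\xi_v$. By \eqref{eq:levels}, an individual rule in the face is a mixture of nested generators of the face. Each of them is $\pm1$ on the retained coordinates, so they all have the same image.

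\textbf{Moderate Utility.} Take the face of Appendix \ref{app:mu} for the family of all probes with $y=0$, and let $\Pi$ be the identity. The coordinates $X_{IJij}$ satisfy no affine relation, so the dimension is $(1-o(1))m$. Nested generators agree on $O^+$, because $O^-$ holds its complement. They are therefore equal. By \eqref{eq:levels}, every individual rule in the face is a generator.

\textbf{Weak Utility.} By part (i) and \eqref{eq:support}, some facet $F$ of $Q^\WU$ has a normal $w$ whose support $E$ has size $(1-o(1))m$. An individual rule $\frac12(x^\Lambda+z)$ in $F$, with $z\in C$, must have $z=\operatorname{sgn}w$ on $E$. So these rules have finitely many images under $\Pi_E$, while $\dim\Pi_EF=|E|-1$. \qed

\end{document}
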